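\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The Subgroup Isomorphism Problem for $C_{p^n}\times C_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Subgroup Isomorphism Problem has a positive answer for a finite group $U$ if every finite group $G$ for which $U$ embeds in $\V(\Z G)$, the group of normalized units of $\Z G$, has a subgroup isomorphic to $U$. The only non-cyclic $p$-groups for which this was known are $C_p\times C_p$ and $C_4\times C_2$. We prove it for $C_{p^n}\times C_p$ for all $n$ and all primes $p\geq 7$, and for $C_9\times C_3$. In particular it holds for $C_{p^2}\times C_p$ whenever $p\neq 5$. The main step is valid for every prime: if a Sylow $p$-subgroup of $G$ embeds in the symmetric group of degree $p^n$, with $n\ge2$, then $\V(\Z G)$ does not contain $C_{p^n}\times C_p$.
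\end{abstract}

\maketitle

\section{Introduction}

Since G.~Higman's thesis \cite{Hig} it has been a guiding question how closely the finite groups of units in an integral group ring $\Z G$ resemble the subgroups of the finite group $G$. Up to sign every unit lies in $\V(\Z G)$, the group of units of augmentation $1$. M.~Hertweck's non-isomorphic groups with isomorphic integral group rings \cite{HerIso} show that $\V(\Z G)$ can have a finite subgroup which does not embed in $G$. These groups are very large, and it is natural to ask the question for one isomorphism type at a time. The name of the resulting problem is due to W.~Kimmerle.

\medskip
\noindent\textit{Subgroup Isomorphism Problem} \textbf{(SIP)}: Determine the finite groups $U$ such that every finite group $G$ for which $U$ embeds in $\V(\Z G)$ has a subgroup isomorphic to $U$.
\medskip

Write $C_n$ for a cyclic group of order $n$. A positive answer was given for cyclic $p$-groups by Cohn and Livingstone \cite{CL}, for $C_2\times C_2$ by Kimmerle \cite{Kim}, for $C_p\times C_p$ with $p$ odd by Hertweck \cite{HerCp}, and for $C_4\times C_2$ by L.~Margolis \cite{Mar}. To our knowledge no further $p$-group has been settled in the literature; see \cite{KM} and \cite{PRV}, which also contain results for special classes of groups $G$. Our main result gives, for each prime $p\geq7$, infinitely many non-cyclic $p$-groups with a positive answer.

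\begin{theo}\label{main}
Let $n\geq2$ and let $G$ be a finite group such that $\V(\Z G)$ has a subgroup isomorphic to $C_{p^n}\times C_p$. Then $G$ has such a subgroup in each of the following cases.
\begin{itemize}
\item[a)] $p\geq7$.
\item[b)] $p^n=9$.
\item[c)] $p=5$, and no composition factor of $G$ is $E_8(q)$, $G_2(5^f)$ or one of the sporadic groups $Ly$, $HN$, $B$, $M$.
\end{itemize}
\end{theo}

So (SIP) holds for $C_{p^n}\times C_p$ for all $n$ when $p\geq7$ and, together with \cite{Mar}, for $C_{p^2}\times C_p$ for every prime $p\neq5$. We expect the statement for all $p$ and $n$ to be the natural goal, but we do not reach it for $p\leq5$; see Remark~\ref{open}.

The proof rests on two results which hold for every prime and do not use the classification of finite simple groups.

\begin{theo}\label{sym}
Let $p$ be a prime and $n\geq2$. If a Sylow $p$-subgroup of the finite group $G$ embeds in the symmetric group $\Sym(p^n)$, then $\V(\Z G)$ has no subgroup isomorphic to $C_{p^n}\times C_p$.
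\end{theo}

\begin{prop}\label{normal}
Let $p$ be a prime, $n\geq2$ and $G$ a finite group with $O_p(G)\neq1$. If $C_{p^n}\times C_p$ embeds in $\V(\Z G)$, then it embeds in $G$.
\end{prop}

As in \cite{Mar}, we begin with the restrictions which the absence of the subgroup puts on a Sylow subgroup. The character computations of \cite{Mar} are replaced by a study of the double action lattice, familiar from the work of Weiss \cite{Wei}. We split it according to its cohomological support, an idea of Carlson \cite{Car}, after passing to a generic hypersurface as in the theory of complete intersections \cite{Eis,Avr}. The hypersurface turns out to be a singularity of type $A_{p^n-1}$, and congruences between divisor classes on it take the place of congruences between character values.

\section{Preliminaries}

Throughout, $p$ is a prime, $n\geq2$ and $N=p^n$. We start with the elementary group theory.

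\begin{lemma}\label{groups}
Let $p$ be odd and let $G$ have no subgroup $C_N\times C_p$. Suppose that a Sylow $p$-subgroup $P$ of $G$ is not cyclic and contains an element $x$ of order $N$.
\begin{itemize}
\item[a)] The centralizer in $G$ of any $p$-element of order at least $N$ has cyclic Sylow $p$-subgroups. Moreover $P$ has exponent $N$, and $C_P(x)=\langle x\rangle$.
\item[b)] If $N=9$, then $P$ embeds in $\Sym(9)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) A non-cyclic $p$-group of odd order has more than one subgroup of order $p$, which gives the first assertion. Also $P$ has a normal subgroup $C_p\times C_p$. It is centralized by all $p$-th powers, so no $p$-th power has order $N$.

b) Let $A$ be a maximal abelian normal subgroup of $P$. If $|A|\leq9$, then $P$ is non-abelian of order $27$ and embeds in $C_3\wr C_3$. Otherwise $A$ is elementary abelian and $C_A(x)=\langle x^3\rangle$. Then $x$ acts on $A$ as a single Jordan block, so $A$ is the regular $\F_3[\langle x\rangle/\langle x^3\rangle]$-module and $A\langle x\rangle\cong C_3\wr C_3$.

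If $P\neq A\langle x\rangle$, some $h\notin A\langle x\rangle$ satisfies $x^h=xa$ with $a\in A$. As $Z(P)\le\langle x\rangle$, the element $x^3$ is central, so $a$ has trivial norm and lies in $[A,x]$. Thus $x^h$ is $A$-conjugate to $x$ and $h\in AC_P(x)$, a contradiction.
\end{proof}

For $w\in\Z G$ let $\varepsilon_g(w)$ be the sum of the coefficients of $w$ on the conjugacy class of $g$. Let $w\neq1$ be a torsion unit in $\V(\Z G)$. Then $\varepsilon_1(w)=0$ by the Berman--Higman Theorem, and $\varepsilon_g(w)=0$ unless the order of $g$ divides that of $w$ \cite[Theorem 2.3]{HerBr}. A finite $p$-subgroup of $\V(\Z G)$ maps injectively to $\V(\Z[G/O_{p'}(G)])$ \cite[Lemma 2.1]{DJ}.

For a finite subgroup $W$ of $\V(\Z G)$ let $M$ be $\Z_pG$ with the action $(w,g)m=wmg^{-1}$ of $W\times G$. The trace of $(w,g)$ on $M$ is $|C_G(g)|\varepsilon_g(w)$. The lattice $M$ is free over $G$, and its module of coinvariants $M_G$ is the trivial module $\Z_p$. We will use the following theorem of Weiss \cite[Theorem 2]{Wei}: a $\Z_p$-lattice $X$ for a finite $p$-group is a permutation lattice if, for some normal subgroup $A$, it is free over $\Z_pA$ and $X_A$ is a permutation lattice.

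For a projective $\F_pC$-module $X$ let
\[\tau\colon\End_C(X)\to\F_pC/[\F_pC,\F_pC]\]
be the Hattori--Stallings trace \cite{Bas}. Its target has the conjugacy classes of $C$ as a basis. The sum of the coefficients of $\tau(\psi)$ is the trace of $\psi$ on $X_C$, and the coefficient at $h$ does not change when $X$ is restricted to $C_C(h)$. Moreover
\begin{equation}\label{frob}
\tau(\psi^p)=\Phi(\tau(\psi)),
\end{equation}
where $\Phi$ is the linear map sending the class of $h$ to that of $h^p$.

Put $H^{\ev}(H)=\bigoplus_dH^{2d}(H,\Z_p)$ for a finite group $H$. A \emph{point} of $H$ is a ring homomorphism from $H^{\ev}(H)$ to a fixed algebraically closed field $\bar K$ of characteristic $p$. A class $c$ restricts to a polynomial function on $E\otimes\bar K$ for each elementary abelian $p$-subgroup $E$. So each vector $\be\in E\otimes\bar K$ defines a point $[\be]\colon c\mapsto c(\be)$.

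By Quillen's stratification theorem \cite{Qui}, every point is of the form $[\be]$, where $\be\in E\otimes\bar K$ does not lie in $E_0\otimes\bar K$ for any $E_0<E$. The pair $(E,\be)$ is unique up to conjugation, and its stabilizer is $C_H(E)$. A class of positive degree which vanishes at all points is nilpotent. (Integral and mod $p$ cohomology have the same points.)

Let $p^{s+1}>1$ be the $p$-part of $|G|$ and put $d=(p-1)p^s$. On a subgroup of order $p$ the regular representation of $G$ has total Chern class $(1-y^{p-1})^{|G|/p}$, where $y$ generates $H^2$. So a suitable multiple $\zeta\in H^{2d}(G,\Z_p)$ of its $d$-th Chern class satisfies
\[\zeta(g)=1\quad\text{for every $g\in G$ of order $p$.}\]

A class $c\in H^{\ev}(G)$ acts on the $W\times G$-lattice $M$ by cup product, and hence on $M_G=\Z_p$. This defines a ring homomorphism $c\mapsto c_W$ from $H^{\ev}(G)$ to $H^{\ev}(W)$, compatible with restriction to subgroups of $W$.

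Finally, let $w$ have order $p$, and let $X$ be a $\Z_p$-lattice or an $\F_p$-module for $\langle w\rangle\times H$ which is projective over $H$. The Tate $\Ext$-algebra of $X$ is $\hat H^*(\langle w\rangle,\End_HX)$, and a generator $y$ of $H^2(\langle w\rangle,\Z_p)$ is invertible in it. So $c\in H^{2j}(H,\Z_p)$ gives a central element $cy^{-j}$ of the finite ring $\hat H^0(\langle w\rangle,\End_HX)$, which is the stable endomorphism ring of $X$.

\begin{lemma}\label{orderp}
If $w\in\V(\Z G)$ has order $p$, then $\zeta_{\langle w\rangle}=y^d$.
\end{lemma}

\begin{proof}
Put $b=\zeta y^{-d}$. By lifting an idempotent we write $M=M'\oplus M''$ over $\langle w\rangle\times G$, where $b-1$ is stably nilpotent on $M'$ and stably invertible on $M''$. Since $\zeta$ restricts to zero on $\langle w\rangle$, the lattice $M'$ is projective over $\langle w\rangle$. If $g\in G$ has order $p$, then $\zeta-y^d$ restricts to zero on $\langle(w,g)\rangle$, so $M''$ is projective over this group.

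We claim that $(w,g)$ has trace zero on $M''$ for every $g\in G$. If $p$ divides the order of $g$, then $M''$ is projective over $\langle(w,g)\rangle$: the subgroup of order $p$ of this cyclic group is of the kind just considered or lies in $G$. If $g$ is $p$-regular, the traces on $M'$ and on $M$ both vanish. This proves the claim.

Hence $w$ has trace zero on the summand $M''_G$ of $M_G=\Z_p$, so $M''_G=0$. Thus $b$ acts as $1$ on $M_G$.
\end{proof}

We also need the divisor class of a module over a singularity of type $A_{N-1}$, defined in terms of lengths so that it can be compared over different rings. Let $\cA=\Z[\alpha,\beta,\delta]$ be a polynomial ring and put $h=\alpha\beta-\delta^N$. Grade $\tilde\cA=\Z[s_1,s_2]$ by $\Z/N$, with $s_1$ of degree $1$ and $s_2$ of degree $-1$. Its part of degree zero is $\cA/(h)$, via $\alpha=s_1^N$, $\beta=s_2^N$ and $\delta=s_1s_2$.

Let $\Lambda$ be a commutative Noetherian local $\cA$-algebra whose maximal ideal contains $\alpha,\beta,\delta$. Call a finitely generated $\Lambda$-module $F$ \emph{admissible} if $F/(\alpha,\beta,\delta)F$ has finite length. Let $X$ be a finitely generated graded $\Lambda\otimes_\cA\tilde\cA$-module with $X/(s_1,s_2)X$ of finite length. Denote by $\chi_j(X)$ the alternating sum of the $\Lambda$-lengths of the degree $j$ parts of the Koszul homology $H_*(s_1,s_2;X)$, and put $\ell'(X)=\sum_jj\chi_j(X)\in\Z/N$. For admissible $F$ with $hF=0$ we define
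\[\ell(F)=\ell'(F\otimes_\cA\tilde\cA).\]
We write $F[b]$ for the kernel of multiplication by $b$ on $F$.

\begin{lemma}\label{ell}
\begin{itemize}
\item[a)] $\ell$ is additive on short exact sequences.
\item[b)] $\ell(F/hF)=\ell(F[h])$ for every admissible $F$.
\item[c)] If $\Lambda/(\alpha,\delta)$ is a discrete valuation ring with uniformizer $\beta$, then we have $\ell(\Lambda/(\alpha,\delta))=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\ell'$ is additive. It vanishes on modules of finite length, since a simple module of degree $j$ contributes $j-(j+1)-(j-1)+j=0$. Where $\alpha$ or $\beta$ is invertible, $\tilde\cA$ is free over $\cA/(h)$. So $\operatorname{Tor}_i^{\cA/(h)}(F,\tilde\cA)$ has finite length for $i>0$ whenever $F$ is admissible and $hF=0$. This gives a).

For b) consider the bounded complex $F\otimes^{\mathbf L}_\cA\tilde\cA$ and compute it in two steps through $\cA/(h)$. Up to modules of finite length its homology consists of $(F/hF)\otimes\tilde\cA$ in homological degree $0$ and $F[h]\otimes\tilde\cA$ in homological degree $1$. Its tensor product with the Koszul complex on $s_1,s_2$ is $F\otimes^{\mathbf L}_\cA\Z$, which is concentrated in degree $0\in\Z/N$. So the alternating sum of the values of $\ell'$ is zero.

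In c), up to finite length, $F\otimes\tilde\cA$ is a discrete valuation ring with uniformizer $s_2$ on which $s_1$ acts as zero. So $\chi_0=1$, $\chi_1=-1$ and the other $\chi_j$ vanish.
\end{proof}

\section{Proof of main results}

Let $U=\langle u\rangle\times\langle v\rangle$, with $u$ of order $N$ and $v$ of order $p$, and put $z=u^{N/p}$. Let $K$ be a separable closure of the rational function field $\F_p(t)$, and let $\bar K$ be its algebraic closure. Let $O$ be a complete discrete valuation ring with uniformizer $p$ and residue field $K$, and denote a lift of $t$ again by $t$. Treating $u$ and $v$ as variables, put
\[S=O[[u-1,v-1]],\quad \gamma=1-t(u^N-1),\quad \omega=v^p-\gamma,\quad R=S/(\omega).\]
The group ring $OU$ is a quotient of $R$. We will twice use the binomial series
\begin{equation}\label{root}
(1-pc)^{1/p}=\sum_{j\geq0}\Big(\prod_{i=0}^{j-1}(1-ip)\Big)\frac{(-c)^j}{j!}.
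\end{equation}

We first bring $\omega$ into the form required by Lemma~\ref{ell}. Put $\delta=u-1$ and write $u^N-1=\delta^N+p\sigma$, so that $\sigma\in(\delta^{N/p},p\delta)$. In $O[\delta]/(\delta^N)$ we have $\gamma=1-pt\sigma$. There the series \eqref{root} with $c=t\sigma$ is a finite sum with integral terms, because $(\delta^{N/p})^p=0$ and $p^j/j!$ is integral.

Lift this $p$-th root of $\gamma$ to $\rho\in O[\delta]$. Then $\rho\equiv1-kt\delta^{N/p}$ modulo $(p,\delta^{N/p+1})$ for some integer $k$. Hence $\rho^p-\gamma=\theta\delta^N$, where $\theta\equiv t-kt^p$ modulo $(p,\delta)$ is a unit. It follows that
\[\omega=-\theta(\alpha\beta-\delta^N),\qquad \alpha=v-\rho,\quad \beta=-\theta^{-1}\frac{v^p-\rho^p}{v-\rho}.\]
We have $S/(\alpha,\delta)=O$, and $\beta$ is a uniformizer of this ring. So $\ell$ is defined on all finitely generated $R$-modules, and Lemma~\ref{ell} gives $\ell(R)=0$ and $\ell(O)=-1$.

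For a finite group $H$, call a finitely generated $RH$-module $\cL$ \emph{periodic} if it has projective dimension at most $1$ over $SH$. Equivalently, $\cL$ is the cokernel of $d_0$ in a matrix factorization of $\omega$, that is, a pair $(d_0,d_1)$ of maps between projective $SH$-modules whose two composites are $\omega$ \cite{Eis}. Direct summands, restrictions to subgroups and coinvariants under normal subgroups of periodic modules are periodic. The functor $\cL\otimes_H-$ is exact on $\Z_pH$-lattices, since $d_0$ remains injective after tensoring.

The $2$-periodic resolution identifies $\Ext^{2j}_{RH}(\cL,\cL)$, for $j>0$, with the stable endomorphism ring of $\cL$. So $H^{\ev}(H)$ maps to the centre of this ring. The $R$-algebra generated by the image is finite over $R$, hence a product of local rings. Their residue fields are purely inseparable over $K$, so each factor determines a point $\eta$ of $H$. Lifting idempotents we obtain, up to projective summands,
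\[\cL=\bigoplus_\eta\cL_\eta.\]
On restriction to a subgroup, $\cL_\eta$ becomes the sum of the components at the points lying over $\eta$.

The following lemma is the heart of the proof of Theorem~\ref{sym}.

\begin{lemma}\label{step}
Let $C=\langle x\rangle$ have order $p$, let $y$ generate $H^2(C,\Z_p)$, and let $\cL$ be a periodic $RC$-module with $\cL=\cL_\eta$. Put $a=\eta(y)\in\bar K$.
\begin{itemize}
\item[a)] If $a=0$, then $\ell(\cL)=p\,\ell(\cL_C)$.
\item[b)] If $a\notin\F_p$, then $p\,\ell(\cL_C)=0$.
\item[c)] If $a\notin K$, then $\ell(\cL_C)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $X=x-1$, $S'=S[[X]]$ and $\pi=x^p-1$, so that $SC=S'/(\pi)$. Lift a matrix factorization of $\cL$ to square matrices $d_0,d_1$ over $S'$. After adding $\pi X^j$ times the identity to $d_0$, for suitable $j$, we may assume that $\det d_0$ is non-zero modulo the maximal ideal of $S$. Then $F=\operatorname{coker}d_0$ is admissible, $\pi$ is injective on $F$, and
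\[F/\pi F=\cL,\qquad F/XF=\cL_C.\]
Write $d_0d_1=\omega+\pi Y$ and $d_1d_0=\omega+\pi Y'$. Then $Yd_0=d_0Y'$, so $Y$ acts on $F$, and
\begin{equation}\label{first}
\omega=-Y\pi\quad\text{on }F.
\end{equation}

On $\cL$ the map $Y$ represents Eisenbud's cohomology operator for $\pi$ \cite{Eis}, which is the action of $y$ up to a unit of $\Z_pC$. The $S'$-algebra generated by $Y$ on $F$ is a product of local rings. A factor in which the residue of $Y$ is not in $\F_p^\times a$ contributes a projective summand to $\cL$, and may be ignored. So we may assume that this algebra $\Lambda$ is local and, rescaling $a$, that $Y$ has residue $a$. The residue field of $\Lambda$ is $K(a)$. In each case of the lemma $a\notin\F_p^\times$.

We now change the variable $v$. Write $\pi=X^p+p\sigma_0$, where $\sigma_0\equiv X$ modulo $X^2$, and put $c=Y\sigma_0/\gamma$. Let $\kappa\in\Lambda$ be the sum of the terms of \eqref{root} with $j<p$. Then $\kappa\equiv1$ modulo $XY$, and
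\[\kappa^p=1-pc+c^pg(c)\]
for a polynomial $g$ over $\Z_p$ with $g(0)\equiv-1$ modulo $p$. Put $v'=v/\kappa$ and $\omega'=v'^p-\gamma$. Then
\[\omega+Y\pi=\kappa^p\omega'+\gamma c^pg(c)+YX^p=\kappa^p\omega'+YX^pB,\]
where $B\in\Lambda$ has residue $1-a^{p-1}$ and is therefore a unit. Hence
\begin{equation}\label{second}
\omega'=-\kappa^{-p}B\cdot YX^p\quad\text{on }F.
\end{equation}

Thus $\Lambda$ is an $S$-algebra, and so an $\cA$-algebra, in two ways: the given one, and the one with $v'$ in place of $v$. The two agree on modules annihilated by $X$ or by $Y$. The module $F$ is admissible for the second structure too. Indeed, by \eqref{second} the support of $F/(p,\delta,v'-1)F$ lies in the locus $XY=0$, where $v'=v$.

For $b\in\Lambda$ dividing $\omega$, respectively $\omega'$, put $\langle b\rangle=\ell(F/bF)-\ell(F[b])$. Here $\ell$ is computed with $\Lambda$-lengths and the first, respectively second, structure. This expression is additive in products, and $\langle X\rangle$ and $\langle Y\rangle$ are the same for both structures. Lemma~\ref{ell}~b), applied to \eqref{first} and \eqref{second}, gives
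\[\langle Y\rangle+\langle\pi\rangle=0,\qquad\langle Y\rangle+p\langle X\rangle=0.\]
Lengths over $S$ are $[K(a):K]$ times lengths over $\Lambda$. So
\[\ell(\cL)=[K(a):K]\langle\pi\rangle,\qquad \ell(\cL_C)=[K(a):K]\langle X\rangle,\]
and a) follows. If $a\neq0$, then $Y$ is a unit, so $\langle Y\rangle=0$ and $p\langle X\rangle=0$. This gives b). It also gives c), since $p$ divides $[K(a):K]$ when $a\notin K$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{sym}:}
Assume that $U\leq\V(\Z G)$. View $O\otimes M$ as an $RG$-module through $R\to OU$, and let $\cM$ be the kernel of the natural map $R\otimes_{\Z_p}M\to O\otimes_{\Z_p}M$. The Koszul complex shows that $O\otimes M$ has projective dimension $2$ over $SG$, so $\cM$ is periodic. For $H\leq G$ and a point $\eta$ of $H$ let $\cM_\eta$ be the corresponding component of the restriction of $\cM$ to $H$, and put
\[\wt(H,\eta)=\ell((\cM_\eta)_H)\in\Z/N.\]

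For $c\in H^{\ev}(G)$ let $\bar c\in\F_p[y_1,y_2]$ be the polynomial function given by $c_U$ on $\langle z,v\rangle$, in coordinates with respect to the basis $z,v$. By Lemma~\ref{orderp},
\begin{equation}\label{values}
\bar\zeta \text{ is a form of degree $d$ with value $1$ on all non-zero vectors of }\F_p^2.
\end{equation}
Let $\xi$ be the point $c\mapsto\bar c(t,1)$ of $G$.

There is an exact sequence $0\to\cM_G\to R\to O\to0$, so $\ell(\cM_G)=1$. The classes $y_1,y_2\in H^2(U,O)$ are the cohomology operators for $u^N-1$ and $v^p-1$. Since $\omega=(v^p-1)+t(u^N-1)$, in $\Ext_R^2(O,O)$ the class $y_2$ becomes the periodicity operator and $y_1$ becomes $ty_2$. Hence each $c$ acts stably on $\cM_G$ as a lift of $\xi(c)$ plus a nilpotent element. So $(\cM_\eta)_G$ is free for $\eta\neq\xi$, and $\wt(G,\xi)=1$.

The function $X\mapsto\ell(\cM_\xi\otimes_GX)$ on $\Z_pG$-lattices is additive. By Swan's theorem $G_0(\Z_pG)\cong G_0(\mathbb Q_pG)$ \cite[\S39]{CR}, it depends only on the character of $X$. Its value at $\Z_p[G/H]$ is the sum of the $\wt(H,\eta)$ with $\eta$ lying over $\xi$. By Solomon's induction theorem \cite[\S15]{CR}, the trivial character is a $\Z_{(p)}$-combination of permutation characters on cosets of subgroups
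\[H=D\rtimes Q,\qquad D\text{ a cyclic $p'$-group},\quad Q\text{ a $p$-group}.\]
So some such $H$ has a point $\eta$ over $\xi$ for which $\wt(H,\eta)$ is a unit. Choose $H$ of minimal order. The points of $H$ are those of $Q$. Write $\eta=[\be]$ with $E\leq Q$ and $(E,\be)$ as in Quillen's theorem.

Let $Q_0$ be a maximal subgroup of $Q$ containing $E$, and put $H_0=DQ_0$. The generator of $H^2(H/H_0,\Z_p)$ vanishes at $\eta$. So Lemma~\ref{step}~a), applied to $(\cM_\eta)_{H_0}$, gives
\begin{equation}\label{down}
\sum_{\eta_0\text{ over }\eta}\wt(H_0,\eta_0)=p\,\wt(H,\eta).
\end{equation}
This argument does not use the choice of $H$, so it applies to the subgroups $DQ'$ with $E\le Q'\le Q$ as well.

Suppose that $E$ is not central in $Q$, and choose $Q_0\geq C_Q(E)$. Then there are $p$ points over $\eta$. They are conjugate under $Q$ and so have the same weight. By \eqref{down} this weight is congruent to $\wt(H,\eta)$ modulo $N/p$, hence a unit. This contradicts the minimality of $H$.

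So $E$ is central in $Q$. For $E\leq Q'\leq Q$ the only point of $DQ'$ over $\eta$ is therefore $[\be]$, and repeated use of \eqref{down} gives
\begin{equation}\label{index}
\wt(DQ',[\be])=|Q:Q'|\,\wt(H,\eta).
\end{equation}

By hypothesis $Q$ acts faithfully on $\{1,\dots,N\}$. So the linear forms on $E$ which vanish on one of the stabilizers $E_i$ span the dual of $E$. If all of them had values in $\F_p$ at $\be$, then $\be\in E$ and $\bar\zeta(t,1)=\zeta(\be)\in\F_p$. Then $\bar\zeta$ would be a multiple of $y_2^d$, contradicting \eqref{values}. So there are an index $i$ and a linear form $\lambda$ on $E/E_i$ with $a=\lambda(\be)\notin\F_p$.

Let $Q_i$ be the stabilizer of $i$ in $Q$ and put $Q'=EQ_i$. As $Q'/Q_i\cong E/E_i$, the form $\lambda$ extends to an epimorphism $DQ'\to C_p$. Apply Lemma~\ref{step} to the coinvariants of $\cM_{[\be]}$ under its kernel. Part b) and \eqref{index} show that $|Q:Q'|\geq N/p$. On the other hand
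\[|Q:Q'|\,|E:E_i|=|Q:Q_i|\leq N.\]
Hence $Q$ is transitive, $|Q:Q'|=N/p$ and $|E:E_i|=p$. The central subgroup $E_i$ of a transitive group has a fixed point, so it is trivial. Thus $\be=g\otimes a$ for an element $g$ of order $p$. The weight in \eqref{index} is non-zero, so $a\in K$ by part c).

Now
\[\bar\zeta(t,1)=\zeta(\be)=(a^{p-1})^{p^s}.\]
So $a^{p-1}$ is both separable and purely inseparable over $\F_p(t)$, and lies in this field. Therefore $\bar\zeta=\phi^{p^s}$ for a form $\phi\in\F_p[y_1,y_2]$ of degree $p-1$. By \eqref{values} the sum of the values of $\phi$ on $\F_p^2$ is $p^2-1\neq0$. But this sum vanishes for every polynomial of degree less than $2(p-1)$. \hfill$\qed$

\medskip
\noindent\textit{Proof of Proposition~\ref{normal}:}
Assume that $U\leq\V(\Z G)$ and that $G$ has no subgroup $C_N\times C_p$. Let $A\neq1$ be an abelian normal $p$-subgroup and put $\bar G=G/A$. An element $x\in G$ of order $N$ centralizes some element of order $p$ in $A$, and this element must lie in $\langle x\rangle$. So $x^{N/p}\in A$ whenever $x^N=1$. By \eqref{frob} the image of $z$ in $\Z\bar G$ has coefficient congruent to $1$ modulo $p$ at the identity. So this image is trivial by the Berman--Higman Theorem.

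Let $U_0$ be the kernel of $\langle z,v\rangle\to\V(\Z\bar G)$. It is $\langle z\rangle$ or $\langle z,v\rangle$. By Weiss' theorem $M$ is a permutation lattice for $U_0\times A$. As $U_0$ acts trivially on $M_A$, we have $M=\bigoplus_\varphi M_\varphi$, where $\varphi$ runs over the homomorphisms $U_0\to A$, the summand $M_\varphi$ is free over $\Z_pA$, and the graph $\Delta_\varphi$ of $\varphi$ acts trivially on it. The trace of $1\neq w\in U_0$ on $M$ is zero, and it is the sum of the ranks of those $M_\varphi$ with $\varphi(w)=1$. So only injective $\varphi$ occur.

Let $X_\varphi$ be the Brauer quotient of $M$ at $\Delta_\varphi$, that is, $M^{\Delta_\varphi}$ modulo $p$ and transfers from proper subgroups. It is a module for $U\times C_G(\varphi(U_0))$, isomorphic to $M_\varphi/pM_\varphi$ over $A$. The projection $M\to\F_p\bar G$ induces a decomposition
\[\F_p\bar G=\bigoplus_\varphi(X_\varphi)_A,\]
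whose summands are stable under $U$ and permuted by $G$. Taking $G$-coinvariants we find an injective $\varphi$ such that $X=X_\varphi$ and $C=C_G(\varphi(U_0))$ satisfy $X_C=\F_p$. The module $X$ is free over $A$, and $X_A$ is projective over $C/A$, so $X$ is projective over $C$. The unit $z$ acts on $X$ as the central element $g=\varphi(z)^{-1}$ of $C$.

We define a central idempotent $e$ of $\hat H^0(\langle v\rangle,\End_CX)$ which acts as $1$ on $X_C$. If $v\in U_0$, let $e=1$. Otherwise let $c\in H^{2j}(C,\Z_p)$ be the inflation of the class $\zeta$ belonging to $\bar G$, and let $e$ be the idempotent power of $cy^{-j}$. The module induced from $X_A$ is the summand of $\F_p\bar G$ which carries the coinvariants, so $e$ acts as $1$ on $X_C$ by Lemma~\ref{orderp} for $\bar G$.

The trace $\tau$ vanishes on transfers from the trivial subgroup to $\langle v\rangle$, so it is defined on $\hat H^0(\langle v\rangle,\End_CX)$. By \eqref{frob}, $\tau(e)$ is supported on $p$-regular classes. The sum of its coefficients is $1$, and
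\[\Phi^{n-1}(\tau(ue))=\tau(ze)=g\,\tau(e).\]
Hence $\tau(ue)$ has a non-zero coefficient at some $h\in C$ whose $p$-part $x$ satisfies $x^{N/p}=g$. In particular $x$ has order $N$.

If $v\in U_0$, then $x$ centralizes $\varphi(U_0)\cong C_p\times C_p$, a contradiction. So $v\notin U_0$. An element of order $p$ in $C_C(h)$ centralizes $x$, and therefore lies in $\langle g\rangle\leq A$. By Quillen's theorem $c$ is nilpotent on $C_C(h)$. So $e$ restricts to zero on this subgroup, and the coefficient of $\tau(ue)$ at $h$ vanishes. This is again a contradiction. \hfill$\qed$

\medskip
\noindent\textit{Proof of Theorem~\ref{main}:}
Assume that $G$ has no subgroup $C_N\times C_p$. We may suppose that $O_{p'}(G)=1$, and then $O_p(G)=1$ by Proposition~\ref{normal}. By \cite[Corollary 4.1]{CL} and \cite{HerCp}, a Sylow $p$-subgroup $P$ contains an element $x$ of order $N$ and is not cyclic. In view of Theorem~\ref{sym} it suffices to embed $P$ in $\Sym(N)$. For $N=9$ this is Lemma~\ref{groups}~b). So let $p\geq5$.

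The socle of $G$ is a product $L_1\times\dots\times L_r$ of non-abelian simple groups of order divisible by $p$, and $G$ acts faithfully on it. Each orbit of $\langle x\rangle$ on the factors contributes an element of order $p$ to $C_P(x)=\langle x\rangle$, so there is just one orbit. Put $L=L_1$ and $T=P\cap L$. Let $\hat T$ be a Sylow $p$-subgroup of $\Aut(L)$ containing the image of $N_P(L)$, and let $x'\in\hat T$ be the image of $x^r$. Then $P$ embeds in $\hat T\wr\Sym(r)$, and $N=r\,o(x')$. So it is enough to show that
\[\hat T\text{ embeds in }\Sym(o(x')).\]

For $b\in T$ the element $bx$ has order $r\,o(bx')$, and $C_L(bx')$ embeds diagonally in $C_G(bx)$. Lemma~\ref{groups}~a) therefore yields:
\begin{itemize}
\item[(i)] $C_T(x')\leq\langle x'\rangle$.
\item[(ii)] If $x''\in Tx'$ and $o(x'')\geq o(x')$, then $C_L(x'')$ has cyclic Sylow $p$-subgroups.
\end{itemize}
We go through the finite simple groups. For their automorphisms and Sylow subgroups see \cite[2.5, 3.3 and 4.10]{GLS}.

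\medskip
\textit{Case 1:} $L$ is alternating, sporadic or the Tits group.

Here $\hat T=T$. If $L=A_m$, then by (ii) $x'$ is a single cycle with fewer than $p$ fixed points. So $T$ is a Sylow subgroup of $\Sym(o(x'))$. The other groups have no element of order $p^2$, apart from $Ly$, $HN$, $B$ and $M$ when $p=5$ \cite{Atlas}. So $o(x')=p$, and (i) gives $|T|=p$.

\medskip
\textit{Case 2:} $L$ is of Lie type over $\F_q$, with $q=p^f$.

Here $\hat T=T\rtimes\langle\varphi\rangle$ for a field automorphism $\varphi$. Let $p^b$ be the order of $x'$ modulo $T$, put $q_0=p^{f/p^b}$, and let $l$ be the rank of the ambient algebraic group. The quotient $T/T'$ is the product of the simple root groups, so
\[|C_T(x')|\geq|C_{T/T'}(x')|=q_0^l.\]
If $l\geq2$, then $T$ has a faithful representation of degree at most $p^{l-1}$ in characteristic $p$. For $l\ge3$ the adjoint representation will do. For $l=2$ there is one of degree at most $5$, or of degree $7$ in type $G_2$, which is excluded for $p=5$. Hence $T$ has exponent at most $p^{l-1}$, contradicting the fact that $C_T(x')$ is cyclic.

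So $L=\PSL(2,q)$, and $C_T(x')\cong\F_{q_0}$ is cyclic. Thus $q_0=p$, $f=p^b$ and $o(x')=pf$. By the normal basis theorem $\hat T\cong C_p\wr C_f$, which embeds in $\Sym(pf)$.

\medskip
\textit{Case 3:} $L$ is of Lie type over $\F_q$ with $p\nmid q$, and $L$ is not $\PSL^\epsilon(m,q)$ with $p\mid(m,q-\epsilon)$.

Again $\hat T=T\rtimes\langle\varphi\rangle$ for a field automorphism $\varphi$. Moreover $T=C_{p^k}\wr W$ for a $p$-subgroup $W$ of some $\Sym(m)$. Here $\varphi$ centralizes $W$ and acts faithfully on the base group $A$ as a power automorphism. For classical groups this is Weir's description \cite{Weir}, with $\varphi$ acting on the field attached to each block.

For exceptional groups there are two possibilities \cite[Theorem 4.10.2]{GLS}. Either $T$ is the homocyclic $p$-part of a $\varphi$-stable torus and $W=1$. Or $p\in\{5,7\}$ and $T$ lies in a $\varphi$-stable subgroup of type $A_5^\epsilon A_1$ in $E_6^\epsilon$, of type $A_7^\epsilon$ in $E_7$, or of type $D_8$ in $E_8$; recall that $E_8$ is excluded for $p=5$. In all cases a field automorphism of order $p^b$ fixes exactly the base group of the subfield subgroup, which has exponent $p^{k-b}$.

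So $\hat T$ acts faithfully on $\Z/p^k\times\{1,\dots,m\}$, by affine maps between the blocks. Write $x'=aw\varphi'$ with $a\in A$, $w\in W$ and $\varphi'\in\langle\varphi\rangle$. Since $\varphi'$ centralizes the elements of order $p$ in $A$, and $C_A(x')$ is cyclic, $w$ is an $m$-cycle. Therefore $|C_A(x')|=p^k/o(\varphi'^m)$, while $x'$ has order $m\,o(\varphi'^m)$ modulo $A$. By (i) we have $\langle x'\rangle\cap A=C_A(x')$. Hence $o(x')=mp^k$, as required.

\medskip
\textit{Case 4:} $L=\PSL^\epsilon(m,q)$ with $p\mid(m,q-\epsilon)$.

We show that this case does not occur. Let $p^k$ be the $p$-part of $q-\epsilon$, and let $W$ be a Sylow $p$-subgroup of $\Sym(m)$. Then $\hat T$ is the quotient of
\[\tilde T=(C_{p^k}\wr W)\rtimes\langle\varphi\rangle\]
by the scalar matrices, and $T$ is the image of the monomial matrices of determinant $1$. As in Case 3, $\tilde T$ acts faithfully on $\Z/p^k\times\{1,\dots,m\}$. Let $p^j$ be the largest power of $p$ less than $m$.

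If $m\neq p^{j+1}$, all orbits of $\tilde T$ have length at most $p^{k+j}$. If $m=p^{j+1}$, an element of order $p^{k+j+1}$ is a full cycle, and so has the central scalars of order $p$ among its powers. In both cases $o(x')\leq p^{k+j}$.

Let $aw\varphi'\in\tilde T$ be a preimage of $x'$, with $a$ diagonal. Choose a $p^j$-cycle $w'\in W$. It leaves $m-p^j\geq p-1$ other coordinates fixed. Let $a'$ be diagonal, with a generator of $C_{p^k}$ at one coordinate of the cycle, an entry at one of the other $m-p^j$ coordinates making $\det a'=\det a$, and $1$ elsewhere.

Then $a'w'\varphi'$ has a cycle of length $p^{k+j}$. It also has a fixed point, so none of its non-trivial powers is scalar. Its image $x''\in Tx'$ therefore has order at least $p^{k+j}\geq o(x')$. But $x''$ centralizes the diagonal matrices of exponent $p$ and determinant $1$ supported on the $m-p^j$ coordinates off the cycle. These form a subgroup of $L$ of rank at least $p-2\geq3$, contradicting (ii). \hfill$\qed$

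\begin{rem}\label{open}
For any prime, the results above show that a counterexample $G$ for $C_{p^n}\times C_p$ with $O_{p'}(G)=1$ has $O_p(G)=1$, and that its Sylow $p$-subgroups do not embed in $\Sym(p^n)$. Groups with these properties and without a subgroup $C_{p^n}\times C_p$ do exist for small primes. An example is $G_2(5)$ with $p^n=25$. We do not know whether $\V(\Z G_2(5))$ contains $C_{25}\times C_5$. Our method also leaves open $C_{2^n}\times C_2$ and $C_{3^n}\times C_3$ for $n\geq3$.
\end{rem}

\end{document}
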